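\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\dotp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\mle}{\hat\beta_n}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

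\title{Sharp sample complexity of the maximum likelihood estimator in the Poisson model under Gaussian design}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the accuracy of the maximum likelihood estimator (MLE) in well-specified Poisson regression with standard Gaussian design, for every dimension $d$ and every signal strength $b=\norm{\beta_*}$. Let $\psi_b(\tau)=\E[\tau e^{bg}/(1+\tau e^{bg})]$ with $g\sim\cN(0,1)$. The sample size needed to reach a small squared error $\tau$, or an excess risk $e^{b^2/2}\tau/2$, with probability $1-e^{-z}$ is of order $(d+z)/\psi_b(\tau)$. It is $(1+o(1))\,d/\psi_b(\tau)$ when $\tau\to0$ and $z=o(d)$. No other estimator does better, even locally. In particular, the excess risk is of order $(d+z)/n$ as soon as $n\gtrsim e^{b^2/2}(d+z)$, and the transition to this rate has a Gaussian profile: $2n/d$ times the excess risk tends to $1/\Phi(s)$ when $d\to\infty$, $n/d\to\infty$ and $\sqrt{2\log(n/d)}-b\to s$. Guarantees uniform in $\beta_*$ hold from $n\approx2d$ on, and the factor $2$ is optimal. These results solve the problem, raised by Lerasle and Roche, of obtaining risk bounds with a sample size linear in $d$.
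\end{abstract}

\section{Introduction and problem formulation}

Poisson regression is the standard generalized linear model for counts. Under a Gaussian design, its gradient and Hessian are sums of terms with log-normal weights, and they concentrate poorly. Lerasle and Roche \cite{LR} recently obtained finite sample guarantees for the MLE by truncating these sums. Their conditions are superlinear in the dimension, and they ask whether this can be avoided. We show that it can, and we find the optimal dependence on all parameters. The main observation is that a very large weight is harmless: it corresponds to a very accurate observation.

\subsection{Problem setting and main questions}

We observe i.i.d.\ copies $(X_i,Y_i)_{i\le n}$ of a pair $(X,Y)$, where $X\sim\cN(0,I_d)$ and, given $X$, $Y$ is Poisson with mean $e^{\dotp{\beta_*}{X}}$. The empirical and population risks are
\[
\hat L_n(\beta)=\frac1n\sum_{i=1}^n\big(e^{\dotp{\beta}{X_i}}-Y_i\dotp{\beta}{X_i}\big),\qquad L(\beta)=\E\hat L_n(\beta).
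\]
The MLE $\mle$ is the minimizer of $\hat L_n$, when there is one. We write $b=\norm{\beta_*}$ for the signal strength and $\cE(\beta)=L(\beta)-L(\beta_*)$ for the excess risk. Let $\phi(t)=e^t-1-t\ge0$. Since $L(\beta)=e^{\norm\beta^2/2}-e^{b^2/2}\dotp{\beta}{\beta_*}$, we have
\begin{equation}\label{eq:risk}
2e^{-b^2/2}\,\cE(\beta_*+\Delta)=\norm\Delta^2+2\phi\big(\dotp{\beta_*}{\Delta}+\tfrac12\norm\Delta^2\big)\ \ge\ \norm\Delta^2 .
\end{equation}
We consider three questions.
\begin{enumerate}
\item How large are $\norm{\mle-\beta_*}$ and $\cE(\mle)$, as functions of $n$, $d$, $b$ and the confidence level?
\item From which sample size on is the excess risk of the classical order $d/n$?
\item Can another estimator do better?
\end{enumerate}

\subsection{Existing results}

\subsubsection{Asymptotic results}
For fixed $d$ and $\beta_*$, $2n\cE(\mle)$ converges in law to $\chi^2(d)$ \cite{vdV}. When $b$ is fixed and $n/d$ has a finite limit, the error of an M-estimator is described by a system of nonlinear equations \cite{TAH,SC}. For single-index models, including the Poisson model, Koriyama and Bellec \cite{KB} located the threshold for existence of the estimator and proved that the system has a solution exactly above it. These results are not uniform in $b$.

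\subsubsection{Non-asymptotic setting}
For logistic regression, sharp conditions for existence and for the rate $d/n$ are due to Chardon, Lerasle and Mourtada \cite{CLM}, and the minimax Euclidean error to Chen and Mazumdar \cite{CM}. For our model, the best guarantees we know of are those of \cite{LR}. Put $B=\max(2,b)$ and fix $\eps\in(0,1)$. With probability $1-O(e^{-z})$, the MLE exists if $n\gtrsim d+z$, and \cite[Theorems 2.2 and 2.3]{LR} state that
\begin{align}
\cE(\mle)&\lesssim\frac{d+z}{n}&&\text{if }n\gtrsim e^{B^2(1+1/\eps)/2}\big((d+z)e^{4B\sqrt z}\big)^{1+\eps},\label{eq:LR1}\\
\norm{\mle-\beta_*}^2&\lesssim e^{B^2(1/2+1/\eps)}\,\frac{d+z}{n}&&\text{if }n\ge K_\eps d^{1+\eps}e^{8z}.\label{eq:LR2}
\end{align}
Under the second condition, their bound on the excess risk is doubly exponential in $B^2$. They also identify $e^{B^2/2}$ as the scale at which the empirical Hessian acquires the right curvature, and attribute the larger scale $e^{B^2}$ to its control from above. They leave open the range $d\lesssim n\lesssim d^{1+\eps}$, even for bounded $B$.

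\subsection{Aim of the paper and outline}

The three questions are answered by one function,
\[
\psi_b(\tau)=\E\Big[\frac{\tau e^{bg}}{1+\tau e^{bg}}\Big],\qquad g\sim\cN(0,1),
\]
which is an increasing concave bijection from $[0,\infty)$ to $[0,1)$. Informally, a count with mean $\lambda$ measures $\dotp{\beta_*}{X}$ with variance $1/\lambda$. At target accuracy $\tau$, it is worth a fraction $\tau\lambda$ of an exact linear equation if $\lambda$ is small, and it is never worth more than one equation. The sample thus provides $n\psi_b(\tau)$ equations, and $d$ are needed. The relation $n\psi_b(\tau)=d$ is the Marchenko--Pastur equation \cite{MP} for the trace of the inverse of a weighted Gaussian covariance matrix. Our aim is to prove that it governs the estimation problem uniformly in $b$.

Section \ref{sec:main} states the results, Section \ref{sec:scheme} presents the proof scheme and the main lemmas, and Section \ref{sec:discussion} discusses the assumptions. The lemmas are proved in Appendix \ref{app:lemmas} and the main results in Appendix \ref{app:theorems}.

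\subsection{Notations}

The letters $c,C$ denote positive universal constants that may change from line to line, and $x\lesssim y$ means $x\le Cy$. Constants written $c(\eta),C(\eta),C'(\eta),\dots$ depend on $\eta$ only. We write $x_+=\max(x,0)$, $\Phi$ for the standard Gaussian distribution function and $Q(\alpha)=\Phi^{-1}(1-\alpha)$. The convex conjugate of $f$ is $f^*$. Thus $\phi^*(t)=(1+t)\log(1+t)-t$ for $t\ge-1$.

\section{Main results}\label{sec:main}

Our main theorem bounds the error of the MLE from both sides.

\begin{theorem}[Error of the MLE]\label{th:main}
For every $\eta\in(0,1]$ there are $c(\eta)\in(0,1)$ and $C(\eta)>0$ with the following property. Let $n,d\ge1$, $\beta_*\in\R^d$ and $z\ge1$ satisfy
\begin{equation}\label{eq:cond}
n\,\psi_b(c(\eta))\ge(1+\eta)d+C(\eta)z,
\end{equation}
and define $\tau_\pm$ by $n\psi_b(\tau_\pm)=\big((1\pm\eta)d\pm C(\eta)z\big)_+$. With probability at least $1-e^{-z}$, the MLE exists, is unique, and satisfies
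\[
\tau_-\ \le\ \norm{\mle-\beta_*}^2\ \le\ 2e^{-b^2/2}\,\cE(\mle)\ \le\ \tau_+ .
\]
\end{theorem}

We will see that $\psi_b(\tau)\ge\tau/2$ for $\tau\le1$. So \eqref{eq:cond} holds for all $\beta_*$ once $n$ exceeds $d+z$ by a factor depending only on $\eta$. The theorem is sharp in the sample size: for $z\ll d$, the two bounds differ by a factor $1+O(\eta)$ in $n$. The ratio $\tau_+/\tau_-$ can still be large when $b\gg\sqrt{\log(n/d)}$, since $\psi_b$ then varies slowly.

\begin{corollary}[Explicit rate]\label{cor:rate}
There are universal constants $C_1,C_2,C_3$ such that the following holds. Let $z\ge1$, $n\ge C_2(d+z)$ and $\alpha=C_1(d+z)/n$. For every $\beta_*$, with probability at least $1-e^{-z}$,
\[
\cE(\mle)\le\frac{\alpha}{2\,\Phi(Q(\alpha)-b)},\qquad
\norm{\mle-\beta_*}^2\le2e^{-b^2/2}\cE(\mle)\le\min\big(\alpha,\ e^{-bQ(\alpha)}\big).
\]
In particular, on this event,
\begin{equation}\label{eq:dn}
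\cE(\mle)\le C_3\,\frac{d+z}{n}\qquad\text{whenever}\qquad n\ge C_3\,e^{b^2/2}(d+z).
\end{equation}
\end{corollary}

Compared with \eqref{eq:LR1}, the condition in \eqref{eq:dn} is linear in $d$ and in $z$, and the coefficient of $b^2$ in the exponent is $1/2$ instead of a number larger than $1$. Compared with \eqref{eq:LR2}, the Euclidean error has no prefactor growing with $b$. It even decays exponentially in $b$. The next result locates the transition to the rate $d/n$ exactly.

\begin{corollary}[Transition profile]\label{cor:profile}
Consider a sequence of models with $d\to\infty$, $n/d\to\infty$ and $\sqrt{2\log(n/d)}-b\to s\in[-\infty,+\infty]$. Then, with the convention $1/0=+\infty$,
\[
\frac{2n}{d}\,\cE(\mle)\longrightarrow\frac1{\Phi(s)}\qquad\text{in probability.}
\]
\end{corollary}

In this setting, the rate $d/n$ therefore holds if and only if $\sqrt{2\log(n/d)}\ge b-O(1)$, and the classical constant is recovered if and only if $s=+\infty$. The transition is related to the breakdown of the law of large numbers for sums of random exponentials \cite{BBM}, with $n/d$ in the role of the number of terms. Below it, for $d,b\to\infty$ and $n/d=e^{\vartheta^2b^2/2}$ with $\vartheta\in(0,1)$ fixed, Theorem \ref{th:main} and Lemma \ref{lem:inverse} give $\log\cE(\mle)=(\frac12-\vartheta+o_\P(1))b^2$. The excess risk thus starts to vanish at the scale $n/d=e^{b^2/8}$.

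We now show that these limits apply to every estimator, even one that is told a small neighborhood of the parameter. Fix a unit vector $u$ and $b\ge0$, and let
\[
\Theta(r)=\{bu+w:\ w\perp u,\ \norm w^2\le r\}.
\]

\begin{theorem}[Local minimax lower bounds]\label{th:lower}
Let $d\ge2$, $\tau>0$, and let $\tilde\beta$ be any estimator.
\begin{enumerate}
\item[(a)] For every $\eta\in(0,1/2]$ there is $C'(\eta)\ge1$ such that, if $d\ge C'(\eta)$, $\tau\le1/C'(\eta)$ and $n\psi_b(\tau)\le(1-\eta)d$, then
\[
\inf_{\beta_*\in\Theta(16\tau/\eta)}\P_{\beta_*}\big(\norm{\tilde\beta-\beta_*}^2\le\tau\big)\le\eta .
\]
\item[(b)] There is a universal $c_1>0$ such that, if $z\ge2$, $\tau\le c_1$ and $n\psi_b(\tau)\le c_1(d+z)$, then
\[
\sup_{\beta_*\in\Theta(32\tau)}\P_{\beta_*}\big(\norm{\tilde\beta-\beta_*}^2>\tau\big)\ge e^{-z}.
\]
\end{enumerate}
\end{theorem}

Every $\beta_*\in\Theta(r)$ has $b^2\le\norm{\beta_*}^2\le b^2+r$. By \eqref{eq:risk}, both statements remain true when $\norm{\tilde\beta-\beta_*}^2$ is replaced by $2e^{-b^2/2}\cE(\tilde\beta)$. Since $\psi_b(\tau)$ is nondecreasing in $b$ for $\tau\le1$, the upper bound of Theorem \ref{th:main} holds throughout $\Theta(r)$. The optimal sample size is therefore of order $(d+z)/\psi_b(\tau)$, and it is equivalent to $d/\psi_b(\tau)$ when $\tau\to0$, $z\ge1$ and $z=o(d)$. The MLE attains it in both cases.

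Finally, we identify how small $n$ can be in a guarantee that is uniform in $\beta_*$.

\begin{theorem}[The threshold $2d$]\label{th:two}
\begin{enumerate}
\item[(a)] For every $\eta\in(0,1]$ there is $C''(\eta)$ such that, if $z\ge1$ and $n\ge(2+\eta)d+C''(\eta)z$, then for every $\beta_*$, with probability at least $1-e^{-z}$, the MLE exists and
\[
\norm{\mle-\beta_*}^2\le2e^{-b^2/2}\cE(\mle)\le C''(\eta)\,\frac{d+z}{n}.
\]
\item[(b)] For all $n\ge1$, $d\ge2$, $M>0$ and every estimator $\tilde\beta$,
\[
\inf_{\beta_*\in\R^d}\P_{\beta_*}\big(\norm{\tilde\beta-\beta_*}\le M\big)\le\P\big(\mathrm{Bin}(n,1/2)\ge d-1\big).
\]
\end{enumerate}
\end{theorem}

The right-hand side in (b) is exponentially small in $d$ when $n\le(2-\eta)d$.

\section{Proof scheme and main lemmas}\label{sec:scheme}

Write $\beta_*=bu$ with $\norm u=1$, and $X_i=g_iu+Z_i$ with $Z_i\in u^\perp\simeq\R^m$, where $m=d-1$. The matrix $\bZ$ with rows $Z_i$ is standard Gaussian and independent of $(g_i,Y_i)_{i\le n}$. Put $\bg=(g_i)_{i\le n}$ and
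\[
\lambda_i=e^{bg_i},\qquad\xi_i=Y_i-\lambda_i,\qquad f_i(t)=\lambda_i\phi(t)-\xi_it,\qquad F(t_1,\dots,t_n)=\sum_if_i(t_i).
\]
The MLE is $\beta_*+\hat au+\hat w$, where $(\hat a,\hat w)$ minimizes the convex function
\[
\cF(a,w)=n\big(\hat L_n(\beta_*+au+w)-\hat L_n(\beta_*)\big)=F(a\bg+\bZ w),\qquad(a,w)\in\R\times\R^m.
\]
We drop the index $i$ for a generic observation. For a scale $\tau\in(0,1]$, we set
\[
\Lambda=\lambda+\frac1\tau,\qquad p=\frac\lambda\Lambda,\qquad\psi=\psi_b(\tau)=\E p,\qquad N=n\psi,\qquad\nu^2=\frac{\E[pg^2]}{\psi}.
\]

\subsection{The effective sample size}

\begin{lemma}\label{lem:psi}
Let $0<\tau\le1$.
\begin{enumerate}
\item[(i)] $\psi_b(\tau)$ is nondecreasing in $b$, is at least $\tau/2$, and tends to $1/2$ as $b\to\infty$.
\item[(ii)] $\nu\ge1$, and $\E[p\,|g/\nu|^k]\le(C\sqrt k)^k\psi$ for all $k\ge1$.
\item[(iii)] If $\psi_b(\tau')=q\psi_b(\tau)$ with $q>1$, then $\tau'\ge q\tau$ and $b^2\tau/\nu^2\le4q\tau'/(q-1)^2$.
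\end{enumerate}
\end{lemma}

Part (iii) controls the direction $u$, which has an additional weight $b^2$ in \eqref{eq:risk}. The next lemma makes the bounds explicit.

\begin{lemma}\label{lem:inverse}
If $0<2\alpha<\eps\le1$, then $\psi_b^{-1}(\alpha)\le e^{-bQ(2\alpha/\eps)}$ and
\[
\frac{(1-\eps)\alpha}{\Phi(Q(\eps\alpha)-b)}\le e^{b^2/2}\,\psi_b^{-1}(\alpha)\le\frac{(1+\eps)\alpha}{\Phi(Q(2\alpha/\eps)-b)} .
\]
\end{lemma}

\subsection{Convex localization by Gaussian comparison}

We never bound the empirical Hessian from above. Instead, we compare the values of $\cF$ on the boundary of a cylinder with its value at one interior point. Both are estimated by the following proposition.

\begin{proposition}\label{prop:key}
There is a universal $C_0\ge1$ such that the following holds. Let $0<\delta\le1/3$, $0<\tau\le\delta^3$, $z\ge1$, and $\err=C_0(\delta(N+d)+z/\delta)$.
\begin{enumerate}
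\item[(a)] With probability at least $1-e^{-z}$, for all $(a,w)$ with $\nu|a|\le2\sqrt\tau$ and $\norm w\le2\sqrt\tau$,
\[
2\cF(a,w)\ge-d+(N-d)\Big(\frac{\norm w^2}{\tau}-1\Big)+N\,\frac{\nu^2a^2}{\tau}-\err .
\]
\item[(b)] If $N\le d-\err$, then with probability at least $1-e^{-z}$ there is $w$ with $\norm w^2\le\tau$ and $2\cF(0,w)\le-N+\err$.
\end{enumerate}
\end{proposition}

The proof uses Gordon's theorem. Its two-sided use for convex programs goes back to Stojnic and to Thrampoulidis, Oymak and Hassibi; see \cite{TOH,TAH}.

\begin{theorem}[Gordon \cite{Gordon}; see {\cite[Theorem II.1(i)]{TOH}}]\label{th:gordon}
Let $\bZ\in\R^{n\times m}$, $\bh\in\R^n$ and $G\in\R^m$ be independent and standard Gaussian. Let $U\subset\R\times\R^m$ and $V\subset\R^n$ be compact, and let $\Psi$ be continuous on $U\times V$. Then
\[
\P\Big(\min_{(a,w)\in U}\max_{v\in V}\{\dotp v{\bZ w}+\Psi\}<0\Big)\le2\,\P\Big(\min_{(a,w)\in U}\max_{v\in V}\{\norm w\dotp v\bh+\norm v\dotp wG+\Psi\}\le0\Big).
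\]
\end{theorem}

The cited statement has no variable $a$. To include it, apply that statement to $(\varsigma a,w)\in\R^{m+1}$ and let $\varsigma\to0$. Both min-max values converge almost surely, and Fatou's lemma concludes.

\subsection{Concentration at the scale of the effective sample size}

Theorem \ref{th:gordon} leads to sums in which the weight $\lambda$ is replaced by $p\le1$. We need their fluctuations to scale with $N$ rather than with $n$. Let $h\sim\cN(0,1)$ be independent of $(g,Y)$, and define
\[
\bar g=g/\nu,\qquad\chi=\xi/\sqrt\Lambda,\qquad D=f^*(0)=\lambda\phi^*(\xi/\lambda),\qquad
\Omega=\big\{|\xi|\le\delta\Lambda,\ |g|+|h|\le\delta/\sqrt\tau\big\}.
\]
Note that $\E[\chi\mid g]=0$ and $\E[\chi^2\mid g]=p$.

\begin{lemma}\label{lem:conc}
Let $0<\delta\le1/3$, $0<\tau\le\delta^3$ and $z\ge1$. Let $W$ be a function of $(g,h,Y)$ with $|W|\le2\Xi$, where $\Xi=p(\bar g^2+h^2)+\chi^2+|\chi|(|\bar g|+|h|)$. With probability at least $1-3e^{-z}$,
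\[
\Big|\sum_iW_i\one_{\Omega_i}-n\E W\Big|+\sum_i(D_i+h_i^2)\one_{\Omega_i^c}\le C\Big(\delta N+\frac z\delta\Big).
\]
\end{lemma}

\subsection{Lower bounds for arbitrary estimators}

For Theorem \ref{th:lower}(a) we use a Gaussian prior. The Cram\'er--Rao inequality bounds the trace of the posterior covariance from below by the trace of a random resolvent. We estimate the latter by leave-one-out identities and Jensen's inequality, as Mourtada \cite{Mourtada} does for least squares. Strong log-concavity of the posterior then turns the bound on the trace into a bound in probability. The term $z$ in part (b) comes from a two-point argument.

\section{Discussion of the assumptions}\label{sec:discussion}

\subsection{The design assumption}
A design $\cN(0,\Sigma)$ with $\Sigma$ invertible reduces to ours, with $b=\norm{\Sigma^{1/2}\beta_*}$ and errors measured in the norm $\norm{\Sigma^{1/2}\cdot}$. Gaussianity is essential to our proof, through Theorem \ref{th:gordon}, and we make no claim about rates for other designs. Existence alone needs much less. By \eqref{eq:linear} below, the MLE exists whenever no half-space through the origin contains all the $X_i$. For any design with a symmetric density, this event has probability $\P(\mathrm{Bin}(n-1,1/2)\ge d)$ by Wendel's theorem \cite{Wendel}.

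\subsection{The model and the range of sample sizes}
The leading constant relies on the conditional variance of $Y$ being equal to its mean, and we do not treat misspecified responses. When both $b$ and $n/d$ stay bounded, the error does not vanish. Theorem \ref{th:two}(a) then gives its order only, and the exact constant is a matter for the system studied in \cite{KB}. For bounded $b$, we do not study the window between the existence threshold of \cite{KB} and $2d$. We have not optimized the constants in front of $z$.

\appendix

\section{Proof of the main lemmas}\label{app:lemmas}

\subsection{The effective sample size}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
View $p$ as a function of $g$. Then
\[
p(g)+p(-g)=1-\frac{1-\tau^2}{1+2\tau\cosh(bg)+\tau^2},
\]
which is nondecreasing in $b|g|$. This gives (i), as $\psi_0(\tau)=\tau/(1+\tau)$. By Chebyshev's association inequality, it also gives $\E[pg^2]\ge\E p$, that is, $\nu\ge1$.

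The function $(g,\ell)\mapsto e^{-g^2/2}e^{\ell+bg}/(1+e^{\ell+bg})$ is log-concave. Marginals of log-concave functions are log-concave \cite{BL}, so $\ell\mapsto\log\psi_b(e^\ell)$ is concave. Let $\theta>0$ be its derivative at $\log\tau$. A Gaussian change of variables gives, for all $s\in\R$,
\[
\E[pe^{sg}]=e^{s^2/2}\psi_b(\tau e^{bs})\le\psi\,e^{b\theta s+s^2/2}.
\]
Under the probability with density $p/\psi$, the variable $g$ thus has mean $b\theta$, and $g-b\theta$ is sub-Gaussian with variance factor $1$. In particular $b\theta\le\nu$. Together with $\nu\ge1$, this proves (ii).

For (iii), let $x=\tau'/\tau$. Concavity of $\psi_b$ gives $x\ge q$, and concavity of $\log\psi_b(e^\ell)$ gives $\log q\le\theta\log x$. Hence $b^2/\nu^2\le\theta^{-2}\le\log^2x/\log^2q$. Now $\log^2x\le2\log^2q+2\log^2(x/q)$, $\log^2(x/q)\le x/q$ and $\log q\ge(q-1)/q$. Therefore
\[
\frac{b^2\tau}{\nu^2\tau'}\le\frac{\log^2x}{x\log^2q}\le\frac2q\Big(1+\frac1{\log^2q}\Big)\le\frac{4q}{(q-1)^2}.\qedhere
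\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inverse}]
Let $\tau=\psi_b^{-1}(\alpha)$, and recall that $\E[\lambda\one_{g\le t}]=e^{b^2/2}\Phi(t-b)$. For $t=Q(\eps\alpha)$, the bound $p\le\min(\tau\lambda,1)$ gives $\alpha\le\tau e^{b^2/2}\Phi(t-b)+\eps\alpha$. This is the lower bound.

Now take $t=Q(2\alpha/\eps)$. If $\tau e^{bt}>\eps$, then $p>\eps/2$ on $\{g\ge t\}$, so that $\E p>\alpha$, which is false. Hence $\tau\le\eps e^{-bt}$. It follows that $p\ge\tau\lambda/(1+\eps)$ on $\{g\le t\}$, and so $(1+\eps)\alpha\ge\tau e^{b^2/2}\Phi(t-b)$.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Lemma \ref{lem:conc}]
The Chernoff bound for the Poisson law gives, for $x\ge0$,
\begin{equation}\label{eq:poisson}
\P(D>x\mid g)\le2e^{-x},\qquad\P(|\xi|>x\mid g)\le2\exp\Big(-\frac{x^2}{2(\lambda+x/3)}\Big).
\end{equation}
For $x\le\Lambda$, the last bound is at most $2e^{-3x^2/(8\Lambda)}$. As $\Lambda\ge1/\tau$, we get $\P(\Omega^c)\le6e^{-\delta^2/(4\tau)}$. Since $\delta\ge\tau^{1/3}$ and $\psi\ge\tau/2$,
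\begin{equation}\label{eq:bad}
\P(\Omega^c)^{1/2}\le\sqrt6\exp(-\tau^{-1/3}/8)\le C\tau^{4/3}\le C\delta\psi .
\end{equation}

We claim that, for $k\ge2$,
\begin{equation}\label{eq:chi}
\E\big[|\chi|^k\one_{|\xi|\le\Lambda}\mid g\big]\le(C\sqrt k)^k\,p.
\end{equation}
Suppose first that $\lambda\ge1$. Then $\E[\chi^4\mid g]=(3\lambda^2+\lambda)/\Lambda^2\le4p^2$, and $\chi\one_{|\xi|\le\Lambda}$ is conditionally sub-Gaussian with a universal constant by \eqref{eq:poisson}. The Cauchy--Schwarz inequality applied to $\chi^2\cdot|\chi|^{k-2}\one_{|\xi|\le\Lambda}$ gives \eqref{eq:chi}. Suppose now that $\lambda<1$, and let $j=k/2+1$. On $\{|\xi|\le\Lambda\}$ we have $\chi^2\le|\xi|$, so $|\chi|^k\le|\xi|^j/\Lambda$. Moreover,
\[
\E[|\xi|^j\mid g]\le\lambda^j+\E[Y^j\mid g]=\lambda^j+\lambda\,\E[(Y+1)^{j-1}\mid g]\le\lambda(Cj)^j .
\]
This proves \eqref{eq:chi} in both cases.

By \eqref{eq:chi}, Lemma \ref{lem:psi}(ii) and $p\le1$, we have $\E[\Xi^k\one_\Omega]\le(Ck)^k\psi$ for $k\ge2$. Bernstein's inequality under moment conditions \cite[Theorem 2.10]{BLM} shows that $\sum_iW_i\one_{\Omega_i}$ is within $C(\sqrt{Nz}+z)\le C(\delta N+z/\delta)$ of its mean, with probability at least $1-2e^{-z}$. Since $\E[\chi^4\mid g]\le4$, we have $\E\Xi^2\le C$. So \eqref{eq:bad} gives $|\E[W\one_{\Omega^c}]|\le C\delta\psi$.

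Finally, \eqref{eq:poisson}, \eqref{eq:bad} and the Cauchy--Schwarz inequality give $\E[(D+h^2)^k\one_{\Omega^c}]\le(Ck)^k\delta\psi$ for $k\ge1$. Bernstein's inequality then bounds the second sum by $C(\delta N+z)$, with probability at least $1-e^{-z}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}

It suffices to prove both parts with probability $1-Ce^{-z}$: one then replaces $z$ by a constant multiple of $z$ and enlarges $C_0$. We apply Theorem \ref{th:gordon} conditionally on $(g_i,Y_i)_{i\le n}$. Put $\err_0=\delta(N+d)+z/\delta$. With probability at least $1-2e^{-z}$,
\begin{equation}\label{eq:G}
\big|\norm G^2-d\big|\le C\,\err_0 .
\end{equation}

\paragraph{Algebraic identities.} For one observation and a real number $x=\sqrt\tau\,y$, set
\begin{equation}\label{eq:tv}
t=(1-p)x+\xi/\Lambda,\qquad v=\lambda t-\xi .
\end{equation}
Using $1-p=1/(\tau\Lambda)$, one checks that $x-t=\tau v$ and
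\begin{equation}\label{eq:id}
\tau v^2=(py-\sqrt{1-p}\,\chi)^2,\qquad\lambda t^2=p(\sqrt{1-p}\,y+\chi)^2,\qquad\xi t=\sqrt{1-p}\,\chi y+\chi^2 .
\end{equation}
In particular $\lambda t^2+\tau v^2=py^2+\chi^2$, and
\begin{equation}\label{eq:quad}
2vx-\tau v^2-\lambda t^2=\lambda t^2+\tau v^2-2\xi t=py^2-2\sqrt{1-p}\,\chi y-\chi^2 .
\end{equation}
Suppose that $x=ag+sh$ with $\nu|a|\le2\sqrt\tau$ and $0\le s\le2\sqrt\tau$. On $\Omega$ we then have $|x|\le2\delta$ and $|t|\le3\delta\le1$. Both $2\phi(t)$ and $2\phi^*(t)$ are at most $t^2+|t|^3$ on $[-1,1]$. Hence
\begin{equation}\label{eq:taylor}
\max\big(2\phi(t),2\phi^*(t)\big)\le(1+3\delta)t^2\qquad\text{on }\Omega.
\end{equation}

\paragraph{Part (a).} The conjugate $f_i^*(v)=\lambda_i\phi^*((v+\xi_i)/\lambda_i)$ is finite and continuous on $[-Y_i,\infty)$. With $V=\prod_i[-Y_i,2\lambda_i]$, we have
\[
\cF(a,w)\ge\max_{v\in V}\Big\{\dotp v{\bZ w}+a\dotp v\bg-\sum_if_i^*(v_i)\Big\}.
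\]
Apply Theorem \ref{th:gordon}, with half of the claimed lower bound subtracted in $\Psi$. It is then enough to prove that lower bound, strictly and uniformly in $(a,w)$, for
\[
\mathcal A(a,w)=2\max_{v\in V}\Big\{\dotp v{a\bg+s\bh}+\norm v\dotp wG-\sum_if_i^*(v_i)\Big\},\qquad s=\norm w .
\]
(If $d=1$ there is no variable $w$, and $2\cF\ge\mathcal A$ directly.) Let $x_i=ag_i+sh_i$. Since $2\norm v\dotp wG\ge-\tau\norm v^2-s^2\norm G^2/\tau$, every $v\in V$ satisfies
\[
\mathcal A(a,w)\ge\sum_i\big(2v_ix_i-\tau v_i^2-2f_i^*(v_i)\big)-\frac{s^2}{\tau}\norm G^2 .
\]
On $\Omega_i^c$ choose $v_i=0$, so that the summand is $-2D_i$. On $\Omega_i$ choose $v_i$ as in \eqref{eq:tv}. It equals $\lambda_i(1+t_i)-Y_i\in[-Y_i,2\lambda_i]$, and $f_i^*(v_i)=\lambda_i\phi^*(t_i)$. By \eqref{eq:quad}, \eqref{eq:taylor} and $\lambda t^2\le py^2+\chi^2$, the summand is at least
\[
(1-3\delta)p_iy_i^2-2\sqrt{1-p_i}\,\chi_iy_i-(1+3\delta)\chi_i^2 .
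\]
Here $y_i=\bar a\bar g_i+\bar sh_i$, where $\bar a=\nu a/\sqrt\tau$ and $\bar s=s/\sqrt\tau$ lie in $[-2,2]$. Apply Lemma \ref{lem:conc} to the three variables $p\bar g^2$, $ph^2$, $\chi^2$, which have mean $\psi$, and to the three centered variables $p\bar gh$, $\sqrt{1-p}\,\chi\bar g$, $\sqrt{1-p}\,\chi h$. Together with \eqref{eq:G}, this shows that with probability at least $1-Ce^{-z}$, for all admissible $(a,w)$,
\[
\mathcal A(a,w)\ge N(\bar a^2+\bar s^2-1)-\bar s^2d-C\,\err_0=-d+(N-d)(\bar s^2-1)+N\bar a^2-C\,\err_0 .
\]
This proves (a) for $C_0$ large enough.

\paragraph{Part (b).} The hypothesis forces $d\ge2$. Let $s=\sqrt\tau$ and consider the compact convex set
\[
T=\{t\in[-1,1]^n:\ 2F(t)\le-N+\err\}.
\]
Suppose that $T$ is nonempty and disjoint from $\{\bZ w:\norm w\le s\}$. Strict separation gives a unit vector $v$ with $\max_{t\in T}\dotp vt<-s\norm{\bZ^\top v}$. In other words,
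\[
\min_{\norm v=1}\max_{\norm w=s}\Big\{\dotp w{\bZ^\top v}+\max_{t\in T}\dotp vt\Big\}<0 .
\]
Apply Theorem \ref{th:gordon} to $\bZ^\top$. After changing $\bh$ into $-\bh$, the auxiliary value is at least $s\norm G-\norm{t-s\bh}$ for every $t\in T$. Therefore
\begin{equation}\label{eq:dist}
\P\big(\bZ w\notin T\text{ for all }\norm w\le s\big)\le2\,\P\big(\operatorname{dist}(s\bh,T)\ge s\norm G\big).
\end{equation}
This bound also covers the case of an empty $T$, with the convention that the distance is then infinite.

Define $t_i$ by \eqref{eq:tv} with $x=sh_i$ on $\Omega_i$, and $t_i=0$ on $\Omega_i^c$. For $y=h$, each of the three quantities in \eqref{eq:id} has mean $\psi$ and is bounded by $2\Xi$. By Lemma \ref{lem:conc} and \eqref{eq:taylor}, with probability at least $1-Ce^{-z}$,
\begin{align*}
2F(t)&\le\sum_i\big((1+3\delta)\lambda_it_i^2-2\xi_it_i\big)\one_{\Omega_i}\le-N+C\,\err_0,\\
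\norm{t-s\bh}^2/s^2&=\sum_i\big(\tau v_i^2\one_{\Omega_i}+h_i^2\one_{\Omega_i^c}\big)\le N+C\,\err_0 .
\end{align*}
For $C_0$ large enough, the first line gives $t\in T$. The second line, \eqref{eq:G} and $N\le d-\err$ give $\norm{t-s\bh}<s\norm G$. So the right-hand side of \eqref{eq:dist} is at most $Ce^{-z}$.\qed

\section{Proof of the main results}\label{app:theorems}

\subsection{Proof of Theorem \ref{th:main}}

Set
\[
\kappa=10^{-4}\eta^3,\qquad\delta=\frac{\kappa\eta}{100C_0},\qquad S=d+\frac{3z}{\delta^2},\qquad r=4C_0\delta S=\frac{\kappa\eta S}{25}.
\]
Take $c(\eta)=\delta^3$ and $C(\eta)=3\eta/\delta^2$. Then $n\psi_b(\tau_\pm)=(d\pm\eta S)_+$, and \eqref{eq:cond} says that $\tau_+\le\delta^3$. We use Proposition \ref{prop:key} at most three times, with $3z$ in place of $z$, at scales smaller than $\tau_+$. At each of these scales $N\le2S$, so $\err\le r$. We work on the intersection of the corresponding events, which has probability at least $1-3e^{-3z}\ge1-e^{-z}$.

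\paragraph{Step 1: an interior point.} There is $w_0$ with
\begin{equation}\label{eq:w0}
2\cF(0,w_0)\le-d+2r,\qquad n\psi_b(\norm{w_0}^2)\le d .
\end{equation}
If $d\le r$, take $w_0=0$. Otherwise, apply Proposition \ref{prop:key}(b) at the scale where $N=d-r$.

\paragraph{Step 2: localization.} Let $\tau$ be the scale where $N=d+\kappa S$, and let $\rho=\kappa S/N\le1$. The cylinder
\[
\mathcal K=\{(a,w):\ \norm w^2\le(1+\eta/8)\tau,\ \ \nu^2a^2\le2\rho\tau\}
\]
contains $(0,w_0)$. By Proposition \ref{prop:key}(a), a point of $\mathcal K$ with $\norm w^2=(1+\eta/8)\tau$ has $2\cF\ge-d+\kappa\eta S/8-r$. A point of $\mathcal K$ with $\nu^2a^2=2\rho\tau$ has $2\cF\ge-d-\kappa S+2\kappa S-r$. Both bounds exceed $-d+2r$. By \eqref{eq:w0} and convexity, $\cF$ attains its minimum, and does so only in $\mathcal K$. The minimizer $(\hat a,\hat w)$ is unique because $n\ge d$, so that $\hat L_n$ is almost surely strictly convex.

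\paragraph{Step 3: the upper bound.} Let $q=\psi_b(\tau_+)/\psi_b(\tau)$. Then
\[
q-1=\frac{(\eta-\kappa)S}{N}\ge\frac{\eta S}{2N},\qquad\text{so that}\qquad q-1\ge\frac\eta4\quad\text{and}\quad\rho\le\frac{2\kappa}\eta(q-1).
\]
Lemma \ref{lem:psi} gives $\nu\ge1$, $\tau\le\tau_+/q$ and $b^2\tau/\nu^2\le4q\tau_+/(q-1)^2$. Consequently,
\begin{gather*}
\norm{\hat w}^2\le\frac{1+\eta/8}{1+\eta/4}\,\tau_+\le(1-0.1\eta)\tau_+,\qquad\hat a^2\le\frac{4\kappa}{\eta}\,\tau_+\le0.001\eta\,\tau_+,\\
b^2\hat a^2\le\frac{16\kappa}\eta\,\frac q{q-1}\,\tau_+\le\frac{80\kappa}{\eta^2}\,\tau_+=0.008\eta\,\tau_+ .
\end{gather*}
Let $\Delta=\hat au+\hat w$, so that $\norm\Delta^2\le\tau_+\le\delta^3\le0.01\eta$. Since $\phi(x)\le x^2$ for $|x|\le1$, identity \eqref{eq:risk} gives
\[
2e^{-b^2/2}\cE(\mle)\le\norm\Delta^2+4b^2\hat a^2+\norm\Delta^4\le\big(1-0.1\eta+0.001\eta+0.032\eta+0.01\eta\big)\tau_+\le\tau_+ .
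\]
The middle inequality of the theorem is \eqref{eq:risk}.

\paragraph{Step 4: the lower bound.} We may assume that $d>\eta S$, since otherwise $\tau_-=0$. Let $\tau'$ be the scale where the effective sample size is $N'=d-\eta S/2\ge d/2$, and let $\nu'$ be the corresponding value of $\nu$. Concavity of $\psi_b$ and $S\ge d$ give
\[
\frac{\tau_-}{\tau'}\le\frac{d-\eta S}{d-\eta S/2}\le1-\frac\eta2 .
\]
By Proposition \ref{prop:key}(a), whenever $\norm w^2\le\tau_-$ and $\nu'|a|\le2\sqrt{\tau'}$,
\begin{equation}\label{eq:inner}
2\cF(a,w)\ge-d+\frac{\eta^2S}{4}+\frac d2\,\frac{\nu'^2a^2}{\tau'}-r>-d+2r+\frac d2\,\frac{\nu'^2a^2}{\tau'} .
\end{equation}
Suppose that $\norm{\hat w}^2\le\tau_-$. If $\nu'|\hat a|\le2\sqrt{\tau'}$, then \eqref{eq:inner} and \eqref{eq:w0} contradict the minimality of $(\hat a,\hat w)$. Otherwise, the segment from $0$ to $(\hat a,\hat w)$ contains a point with $\nu'|a|=2\sqrt{\tau'}$ and $\norm w^2\le\tau_-$. At this point $\cF>0$ by \eqref{eq:inner}, whereas $\cF\le0$ on the whole segment by convexity. Hence $\norm{\mle-\beta_*}^2\ge\norm{\hat w}^2>\tau_-$.\qed

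\subsection{Proof of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:rate}]
Apply Theorem \ref{th:main} with $\eta=1$, and take $C_1=2\max(2,C(1))$ and $C_2=2C_1/c(1)$. By Lemma \ref{lem:psi}(i), condition \eqref{eq:cond} holds and $\tau_+\le\psi_b^{-1}(\alpha/2)\le\alpha\le1/2$. Lemma \ref{lem:inverse} with $\eps=1$ gives the two other bounds. For \eqref{eq:dn}, integrate the Gaussian density over $[b-1,b]$ to get $1-\Phi(b-1)\ge(2\pi e)^{-1/2}e^{-b^2/2}$. For $C_3$ large enough, the condition in \eqref{eq:dn} therefore implies $Q(\alpha)-b\ge-1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:profile}]
Fix $\eta,\eps\in(0,1)$ and take $z=\sqrt d$. Condition \eqref{eq:cond} eventually holds, and $\psi_b(\tau_\pm)=(1\pm\eta+o(1))d/n$. The Gaussian tail estimate gives $Q(xd/n)=\sqrt{2\log(n/d)}+o(1)$, uniformly for $x$ in compact subsets of $(0,\infty)$. By Theorem \ref{th:main} and Lemma \ref{lem:inverse}, with probability tending to one,
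\[
\frac{(1-\eps)(1-\eta)+o(1)}{\Phi(s)+o(1)}\le\frac{2n}{d}\,\cE(\mle)\le\frac{(1+\eps)(1+\eta)+o(1)}{\Phi(s)+o(1)},
\]
where both denominators are positive. Let $\eta,\eps\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{th:lower}}

Here $g_i=\dotp u{X_i}$, $Z_i=X_i-g_iu$ and $\lambda_i=e^{bg_i}$. Under $\beta_*=bu+w$, the mean of $Y_i$ given $X_i$ is $\lambda_ie^{\dotp w{Z_i}}$.

\paragraph{Part (a).} Let $K=8/\eta$ and $\sigma^2=K\tau/m$. Draw $w\sim\cN(0,\sigma^2I_m)$ independently of the design. In this proof, $o(1)$ refers to $d\to\infty$ and $\tau\to0$ with $\eta$ fixed, uniformly in $n$, $b$ and $\tilde\beta$. In particular $\sigma^2=o(\tau)$. We show that the Bayes probability of $\{\norm{\tilde\beta-\beta_*}^2\le\tau\}$ is $o(1)$. This suffices, because $\beta_*\in\Theta(2K\tau)$ with prior probability $1-o(1)$.

\emph{Step 1: a resolvent.} Let $R=(\sigma^{-2}I_m+\sum_i\lambda_iZ_iZ_i^\top)^{-1}$, and let $R_i$ be the same matrix without the $i$-th term. Put $q_i=Z_i^\top R_iZ_i$ and $\pi_i=\lambda_iq_i/(1+\lambda_iq_i)$. The Sherman--Morrison formula and $R_i\preceq\sigma^2I_m$ give
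\begin{equation}\label{eq:SM}
\sum_i\pi_i=m-\sigma^{-2}\tr R,\qquad0\le\tr R_i-\tr R=\frac{\lambda_iZ_i^\top R_i^2Z_i}{1+\lambda_iq_i}\le\sigma^2\pi_i\le\sigma^2 .
\end{equation}
Let $\bar\tau=\E\tr R$. The variables $\lambda_i$, $Z_i$ and $R_i$ are independent, so Jensen's inequality gives $\E\pi_i=\E\psi_b(q_i)\le\psi_b(\E\tr R_i)\le\psi_b(\bar\tau+\sigma^2)$. Thus
\[
m-\bar\tau/\sigma^2\le n\psi_b(\bar\tau+\sigma^2).
\]
If $\bar\tau+\sigma^2\le(1+\eta/2)\tau$, the left-hand side is at least $(1-\eta/4)m$, and the right-hand side is at most $(1+\eta/2)(1-\eta)d\le(1-\eta/2)d$. This is impossible for large $d$. Hence $\bar\tau\ge(1+\eta/2-o(1))\tau$. By the Efron--Stein inequality \cite[Theorem 3.1]{BLM} and \eqref{eq:SM},
\[
\operatorname{Var}(\tr R)\le\sum_i\E(\tr R_i-\tr R)^2\le\sigma^4m=o(\tau^2).
\]

\emph{Step 2: the posterior covariance.} The posterior density of $w$ is proportional to $e^{-U}$, where
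\[
\nabla^2U(w)=\sigma^{-2}I_m+\sum_i\lambda_ie^{\dotp w{Z_i}}Z_iZ_i^\top .
\]
Let $\E_{\rm post}$ and $\Gamma$ denote the posterior expectation and covariance. Integration by parts gives $\E_{\rm post}[\nabla U\,(w-\E_{\rm post}w)^\top]=I_m$ and $\E_{\rm post}[\nabla U\nabla U^\top]=\E_{\rm post}\nabla^2U$. By the Cauchy--Schwarz inequality, $\Gamma\succeq(\E_{\rm post}\nabla^2U)^{-1}$.

Let $\mu_i=\E_{\rm post}e^{\dotp w{Z_i}}$, and let $J$ be the number of indices with $\mu_i>1+\eta/8$. Then $\E_{\rm post}\nabla^2U$ is dominated by $(1+\eta/8)R^{-1}$ plus $J$ positive semidefinite matrices of rank one. As in \eqref{eq:SM}, each of them lowers the trace of the inverse by at most $\sigma^2$. So
\[
\tr\Gamma\ge\frac{\tr R}{1+\eta/8}-\sigma^2J .
\]
The variable $x=\dotp w{Z_i}$ satisfies $\E x^8\le C(K\tau)^4$, and $\E e^{8|x|}\le2(1-64\sigma^2)^{-m/2}\le C$ for small $\tau$. By Jensen's inequality,
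\[
\E(\mu_i-1)^4\le\E(e^x-1)^4\le\E[x^4e^{4|x|}]\le C(K\tau)^2 .
\]
Since $n\tau\le2n\psi_b(\tau)\le2d$, Markov's inequality gives $\E[\sigma^2J]\le C\eta^{-4}K^3\tau^2=o(\tau)$. As $(1+\eta/2)/(1+\eta/8)\ge1+\eta/3$, Step 1 shows that $\tr\Gamma\ge(1+\eta/4)\tau$ with probability $1-o(1)$.

\emph{Step 3: conclusion.} Let $\tilde w$ be the projection of $\tilde\beta$ on $u^\perp$, so that $\norm{\tilde\beta-\beta_*}\ge\norm{w-\tilde w}$. Under the posterior, $\norm{w-\tilde w}$ has second moment at least $\tr\Gamma$. Since $\nabla^2U\succeq\sigma^{-2}I_m$, every $1$-Lipschitz function of $w$ has posterior variance at most $\sigma^2=o(\tau)$, by the Brascamp--Lieb inequality \cite[Theorem 4.1]{BL}. On the event $\tr\Gamma\ge(1+\eta/4)\tau$, Chebyshev's inequality therefore shows that $\norm{w-\tilde w}^2\le\tau$ has posterior probability $o(1)$.

\paragraph{Part (b).} If $d\ge\max(z,C'(1/2))$, part (a) with $\eta=1/2$ applies when $c_1$ is small. Otherwise $d+z\le Cz$, so we may assume that $36n\psi\le z/4$ and $\tau\le1/4$, where $\psi=\psi_b(\tau)$.

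Take $\beta_\pm=bu\pm2\sqrt\tau\,u'$, where $u'\perp u$ is a unit vector, and let $h=\dotp{u'}{X}$. The Hellinger affinity between Poisson laws with means $\mu,\mu'$ is $\exp(-(\sqrt\mu-\sqrt{\mu'})^2/2)$. Moreover, $\E[2\sinh^2(\sqrt\tau h)]=e^{2\tau}-1\le3\tau$. By Jensen's inequality in $h$, the affinity $A$ between the two laws of $(X,Y)$ satisfies
\[
A=\E\exp\big(-2\lambda\sinh^2(\sqrt\tau h)\big)\ge\E e^{-3\tau\lambda}\ge\max\big(1-4\psi,\ \tfrac29\big).
\]
The last step uses $1-e^{-3x}\le4x/(1+x)$ for $x\ge0$, and $\P(\lambda\le1)\ge1/2$. Hence $-\log A\le(1-A)/A\le18\psi$. The balls of radius $\sqrt\tau$ around $\beta_+$ and $\beta_-$ are disjoint. By Le Cam's two-point bound \cite[Chapter 2]{Tsy}, one of the two error probabilities is at least $A^{2n}/4\ge e^{-z/4}/4\ge e^{-z}$.\qed

\subsection{Proof of Theorem \ref{th:two}}

\paragraph{Part (a).} By Corollary \ref{cor:rate}, we may assume that $n<C_2(d+z)$. It then suffices to bound $2e^{-b^2/2}\cE(\mle)$ by a function of $\eta$. By Lemma \ref{lem:psi}(i), there is $b_0=b_0(\eta)$ such that $\psi_b(c(\eta/4))\ge(1+\eta/4)/(2+\eta)$ for $b\ge b_0$. For such $b$ and large $C''(\eta)$, Theorem \ref{th:main} applies with $\eta/4$ and gives the bound $1$.

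Let now $b\le b_0$. By \eqref{eq:risk}, it suffices to bound $\norm{\mle-\beta_*}$. A direct computation gives
\[
f_i^*(1)=(Y_i+1)\log\frac{Y_i+1}{\lambda_i}-(Y_i+1)+\lambda_i\le D_i+\log\frac{Y_i+1}{\lambda_i}.
\]
Since $f_i(t)\ge\max(-f_i^*(0),\,t-f_i^*(1))$, we obtain
\begin{equation}\label{eq:linear}
f_i(t)\ge t_+-H_i,\qquad H_i=D_i+\Big(\log\frac{Y_i+1}{\lambda_i}\Big)_+ .
\end{equation}
We have $\E e^{D/2}\le3$ by \eqref{eq:poisson}, and $\E[(Y+1)/\lambda]=1+e^{b^2/2}$. So $\E e^{H/4}$ is bounded in terms of $\eta$. As $z\le n$, the Chernoff bound gives $\sum_iH_i\le K_1n$ with probability at least $1-e^{-z}/2$, where $K_1$ depends only on $\eta$.

Next, we apply Theorem \ref{th:gordon} to the full design matrix in order to bound from below
\[
\min_{\norm\Delta=1}\sum_i\dotp\Delta{X_i}_+=\min_{\norm\Delta=1}\max_{v\in[0,1]^n}\sum_iv_i\dotp\Delta{X_i}.
\]
Choose $M=M(\eta)$ with $\E\min(h_+,M)^2\ge1/(2+\eta/2)$, and take $v_i=\min((h_i)_+,M)/M$. The auxiliary value is at least $\dotp v\bh-\norm v\norm G\ge\norm v(M\norm v-\norm G)$, where now $G\in\R^d$. For large $C''(\eta)$, Hoeffding's inequality and Gaussian concentration give
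\[
M^2\norm v^2\ge\frac{n}{2+3\eta/4},\qquad\norm G^2\le\frac n{2+7\eta/8},
\]
with probability at least $1-e^{-z}/4$. The minimum above is therefore at least $k_1n$ with probability at least $1-e^{-z}/2$, where $k_1>0$ depends only on $\eta$. On the two events, \eqref{eq:linear} gives
\[
\hat L_n(\beta_*+\Delta)-\hat L_n(\beta_*)\ge k_1\norm\Delta-K_1\qquad\text{for all }\Delta\in\R^d .
\]
Hence the MLE exists and $\norm{\mle-\beta_*}\le K_1/k_1$.

\paragraph{Part (b).} Let $\beta_*=bu+w$ with $w\sim\cN(0,\sigma^2I_m)$ in $u^\perp$, and let $Y_i'=Y_i\one_{g_i>0}$. For fixed $n,d,\sigma$, dominated convergence shows that $Y_i'=Y_i$ for all $i$ with probability tending to one as $b\to\infty$. Given the design, the law of $(Y_i')$ depends on $w$ only through the $\dotp w{Z_i}$ with $g_i>0$. If there are fewer than $m$ such indices, choose a unit vector $v\in u^\perp$, depending only on the design, that is orthogonal to these $Z_i$. Given $(X_i,Y_i')_{i\le n}$, the variable $\dotp wv$ still has law $\cN(0,\sigma^2)$. The Bayes probability of $\{\norm{\tilde\beta-\beta_*}\le M\}$ is therefore at most
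\[
\P\big(\mathrm{Bin}(n,1/2)\ge m\big)+M/\sigma+o(1)\qquad\text{as }b\to\infty .
\]
Let $b\to\infty$ and then $\sigma\to\infty$.\qed

\end{document}
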